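# Quantum extremal surfaces from closed geodesics in topological tensor networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a quantum extremal surface formula for the topological tensor networks of Balasubramanian and Cummings with gauge group $\mathrm{PSL}(2,\mathbb R)$, on multiboundary surfaces of any genus. We factorize the Hilbert space with a topological boundary condition whose microstates are the closed geodesics of a fixed hyperbolic surface. For wave packets around metrics whose spine has long edges, the ordinary von Neumann entropy equals the minimum of the generalized entropy over all homologous multicurves, up to an exponentially small error. The area term is the geodesic length, with unit coefficient. The proof uses no ensemble average, replica trick or quantum group. We then include Gaussian random matter, and show that on the disk the same boundary condition gives the formula of Balasubramanian and Cummings with an explicit error bound.

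## 1 Introduction

The Ryu–Takayanagi formula [3] and its successor, the quantum extremal surface (QES) formula [4], make three claims about the entropy of a boundary region $R$. The leading term is a geometric area. The surface is selected by a minimization. The competitors are all surfaces homologous to $R$. These claims follow from the gravitational path integral under the assumption of replica symmetry [5], and a canonical derivation should account for each of them.

Random tensor networks explain the minimization [6], and there are rigorous results for general link states [7]. Their cuts, however, are those of a fixed graph, and their areas are put in by hand. Topological tensor networks remove the dependence on the graph [8]. Balasubramanian and Cummings extended them to non-compact gauge groups such as $\mathrm{SL}(2,\mathbb R)$ [1, 2]. For a disk with $m$ Gaussian random matter legs, they found

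$$\mathbb E[S(\bar\rho_R)]\approx\min_{\gamma\sim R}\Big[H[p^\gamma]+\langle\hat A_\gamma\rangle+S_{\rm bulk}\Big].\tag{1.1}$$

Here $H$ is the entropy of the distribution over superselection sectors, and $\hat A_\gamma$ is the logarithm of the Plancherel density.

Each of the three claims is only partly established by (1.1). The area becomes a length only after a conjectured replacement of the gauge group by a quantum group. The minimization assumes replica symmetry and an analytic continuation, and runs over just $2^m$ cuts. Finally, no factorization map is constructed for closed cuts, and [1] leaves open whether homology controls the minimization on other surfaces.

In this paper we construct a factorization map for surfaces of any genus. For wave packets around hyperbolic metrics whose spine has edges of length of order $\lambda\gg1$, and for any union $R$ of boundary circles, we prove

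$$S(\rho_R)=\min_{\gamma\sim R}\Big[H[p^\gamma]+\Big\langle\sum_j\ln 4\sinh^2\frac{\ell(\gamma_j)}2\Big\rangle+S_{\rm bulk}\Big]+O(e^{-\delta\lambda}).\tag{1.2}$$

The left side is the entropy of a single ordinary density matrix, with no additive ambiguity. On the right, $\ell(\gamma_j)$ is the geodesic length of a component of $\gamma$. The minimum runs over all multicurves homologous to $R$, in general an infinite set. We also prove the formula with random matter, in which the matter legs may fall on either side of the cut. The length appears with coefficient one in AdS units: we do not derive a tunable $1/4G_N$.

The closest physical antecedent is the work of Marolf, Maxfield, Peach and Ross [9], who argued that CFT states dual to such "hot" wormholes consist of bipartite entanglement along the spine. Bao, Geng and Jiang [10] obtained the multiboundary Ryu–Takayanagi formula from an ensemble of OPE coefficients and the replica trick. The relation between area and a density of primaries appears in [11, 12], and the idea that a topological boundary condition supplies the microscopic CFT data is discussed in [13]. Our counting extends the equidistribution of immersed pairs of pants due to Bowen [14] and to Kahn and Marković [15].

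### 1.1 Outline

In Sec. 2 we describe the states and the generalized entropy of a closed cut. In Sec. 3 we construct the factorization map. We prove (1.2) in Sec. 4 and add random matter in Sec. 5. In Sec. 6 we recover (1.1) on the disk. Sec. 7 contains examples, and we conclude in Sec. 8.

## 2 Background

### 2.1 The model

Let $\Sigma$ be a compact, connected, oriented surface with $\chi(\Sigma)<0$ and $n\ge2$ boundary circles, each with one marked point. The physical Hilbert space of [1] consists of square integrable functions of a flat $G$ connection, modulo gauge transformations that are trivial at the marked points. Except in Sec. 6, we take $G=\mathrm{PSL}(2,\mathbb R)$.

We consider states supported on the open set of connections that come from hyperbolic metrics with geodesic boundary. There, the axis of each boundary holonomy, as seen from the marked point, contributes a tensor factor belonging to that circle alone. We put these factors in a product state and omit them. What remains is $L^2(\mathcal T)$, where $\mathcal T$ is the Teichmüller space of hyperbolic metrics with a point on each boundary geodesic.

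A circle carries a flux, its length, and a charge, the momentum of its marked point. It can therefore represent either an asymptotic boundary or a matter leg above the black hole threshold. Each circle may also carry a finite dimensional internal space.

### 2.2 Semiclassical states

We use the matrices

$$a_s=\begin{pmatrix}e^{s/2}&0\\0&e^{-s/2}\end{pmatrix},\quad n^+_u=(n^-_u)^T=\begin{pmatrix}1&u\\0&1\end{pmatrix},\quad w=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad\theta=\begin{pmatrix}0&1\\-1&-1\end{pmatrix}.$$

In $G$ they satisfy $w^2=\theta^3=1$, $w\theta^{\pm1}=n^\pm_1$ and $n_1^+\theta=n_1^-$. We call $(u,s,u')$ the Bruhat coordinates of $n^-_ua_sn^+_{u'}$, and normalize the Haar measure to be $e^s\,du\,ds\,du'$.

Let $\Lambda\subset\Sigma$ be a trivalent graph onto which $\Sigma$ retracts, so that its faces are the boundary circles. For a half-edge $h$ of an edge $e$, let $\bar h$ be the other half and $h^+$ the next half-edge around its vertex. In shear coordinates $s_e$, the connection transports frames $x_h$ according to [16]

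$$x_{\bar h}=x_h\,a_{s_e}w,\qquad x_{h^+}=x_h\,\theta.\tag{2.1}$$

A face is an orbit of $h\mapsto\bar h^+$. Define the *foot* of $h$ by

$$y_h=x_hn^+_{b_h},\qquad b_h=-(1+e^{-s_1}+e^{-s_1-s_2}+\cdots),$$

where $s_1,s_2,\dots$ are the shears met on going backwards around the face. Since $b_{\bar h^+}=-1+e^{-s_e}b_h$,

$$y_{\bar h^+}=y_h\,a_{s_e}.\tag{2.2}$$

The feet therefore lie on the boundary geodesic, whose length $L_i$ is the sum of the shears around face $i$. Choosing one $h$ in each face, we write the frame at the marked point as $y_ha_{\tau_i}$.

The variables $(s,\tau)$ with all $L_i>0$ are global coordinates on $\mathcal T$. The measure $ds\,d\tau$ is independent of $\Lambda$. It is a constant multiple of the Fenchel–Nielsen measure of any pants decomposition, including the factors $dL_i\,d\tau_i$ [16, 17].

Our states are

$$\psi(s,\tau)=f(s-r,\tau)\otimes\phi,\qquad\lambda\le r_e\le K\lambda.\tag{2.3}$$

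The profile $f$ is a fixed smooth, compactly supported function of unit norm, with values in the product of the internal spaces. It may be complex, so time symmetry is not assumed. The unit vector $\phi$ is an arbitrary state of further internal spaces, one for each circle, of dimension at most $e^{K\lambda}$. It lets the bulk entropy compete with the area.

A *window* is a box of bounded size containing the support of $\psi$, in whichever coordinates are being used. We take $\lambda$ large. The constants $C,\delta>0$ depend only on $\Lambda$, $f$, $K$ and the lattice $\Gamma$ introduced below, and may change from line to line. We write $\varepsilon$ for any quantity that is $O(e^{-\delta\lambda})$.

### 2.3 The generalized entropy of a closed cut

Let $R$ and $\bar R$ be disjoint nonempty sets of circles. A cut $\gamma\sim R$ is a multicurve $\gamma_1\cup\dots\cup\gamma_k$ that is the common boundary of complementary subsurfaces $\Sigma_R\supset R$ and $\Sigma_{\bar R}\supset\bar R$. Its components are non-contractible and pairwise non-isotopic. They may be parallel to the boundary.

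A cut gives coordinates $(z,\ell,t,\bar z)$ on $\mathcal T$, with measure $dz\,d\ell\,dt\,d\bar z$. Here $\ell_j$ is the length of $\gamma_j$, and $z,\bar z$ are the remaining moduli of the two sides. The twist $t_j$ is the signed distance between reference points on $\gamma_j$ determined by the two sides. If a side is an annulus, its reference point is its marked point. We write $|\ell|=\sum_j\ell_j$ and

$$\hat\psi(\ell,\nu)=\int_{\mathbb R^k}dt\;e^{i\nu\cdot t}\,\psi(\,\cdot\,,\ell,t,\,\cdot\,),$$

which we regard as an operator from the $\bar R$ side to the $R$ side.

Dehn twists are gauge symmetries, so they quantize $\nu_j=2\pi J_j/\ell_j$ with $J_j\in\mathbb Z$. The sectors are thus labeled by lengths and spins, $\xi=(\ell,J)$. We put

$$\hat\psi\hat\psi^\dagger=p_\xi\rho_\xi,\qquad\operatorname{tr}\rho_\xi=1,\qquad\int d\xi=\sum_J\int\prod_j\frac{d\ell_j}{\ell_j},$$

and define

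$$S_{\rm gen}(\gamma)=\int d\xi\;p_\xi\Big[-\ln p_\xi+\sum_j\ln4\sinh^2\frac{\ell_j}2+S(\rho_\xi)\Big].\tag{2.4}$$

These are the three terms of (1.2). A change of reference points multiplies $\hat\psi$ by unitaries and leaves them unchanged. We check that $\int d\xi\,p_\xi=1$ in Sec. 4.5.

The factor $4\sinh^2(\ell/2)$ is the Jacobian in Weyl's integration formula. It is the analog of the size of a conjugacy class, which [1] expects in the area of a closed cut. At this stage (2.4) is only a definition.

## 3 The factorization map

### 3.1 The lattice boundary condition

For a finite group, every subgroup defines a topological boundary condition [18]. The rough boundary used in [1] corresponds to the trivial subgroup. Its divergence $V^\dagger V\propto\mathrm{Vol}(G)$ suggests using a subgroup of finite covolume instead.

Fix any cocompact torsion free lattice $\Gamma\subset G$. Then $M=\Gamma\backslash\mathbb H^2$ is a closed surface, and $Y=\Gamma\backslash G$ is its unit tangent bundle, of volume $|Y|$. The Hilbert space of one circle is

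$$\mathcal K=L^2(\mathcal P),\qquad\mathcal P=\{(y,L)\in Y\times\mathbb R_+:\ ya_L=y\}.$$

The set $\mathcal P$ has one circle for each oriented closed geodesic $c$ of $M$. We give it the arc length measure, so that this circle has the primitive length $\ell_0(c)$.

A reduction of the connection to $\Gamma$ is a solution of (2.1) with $x_h\in Y$. Geometrically, it is an orientation preserving isometric immersion $\iota:X\to M$ of a surface $X\in\mathcal T$. The marked frames and boundary lengths give a point $\partial\iota\in\mathcal P^n$. We define

$$(V\psi)(\mathbf y)=|Y|^{-\chi(\Sigma)/2}\prod_{i=1}^n\Big(2\sinh\frac{L_i}2\Big)^{-1/2}\sum_{(X,\iota):\ \partial\iota=\mathbf y}\psi(X).\tag{3.1}$$

For compactly supported $\psi$ the sum is finite, because $\Gamma$ is discrete. The result lies in $\mathcal K^{\otimes n}$, tensored with the internal spaces.

The map $V$ refers to no graph and no cut. It is also exactly invariant under the mapping class group, which permutes the terms of the sum. Hence $\langle V\psi|V\psi'\rangle$ is a positive semidefinite inner product in which that group is gauged.

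### 3.2 Two counting estimates

We need two facts about $\Gamma$. The first is the prime geodesic theorem [19],

$$\sum_{\ell(c)\le L}\ell_0(c)=e^L\big(1+O(e^{-\delta L})\big).\tag{3.2}$$

For the second, let $F$ be a $C^1$ function of the Bruhat coordinates, supported within a bounded distance of $(0,r,0)$. Then, uniformly in $x,x'\in G$,

$$\sum_{\beta\in\Gamma}F(x^{-1}\beta x')=\frac1{|Y|}\int_GF+O\big(e^{(1-\delta)r}\|F\|_{C^1}\big).\tag{3.3}$$

We recall the derivation in Appendix A. We also use the elementary fact that a ball of radius $r$ contains $O(e^r)$ lattice points.

### 3.3 Gauge transformations of long edges

Suppose that the frames $x_h=x^0_hg_h$ satisfy (2.1). Then $(x_h^0)^{-1}x^0_{\bar h}w=g_ha_{s_e}g_{\bar h}^T$. Write the first column of $g_h$ as $(\alpha_h,\alpha_h\zeta_h)$. Since $e^{-s/2}a_s=\mathrm{diag}(1,e^{-s})$, this element has Bruhat coordinates

$$\big(\zeta_h,\ s_e+\ln\alpha_h^2\alpha_{\bar h}^2,\ \zeta_{\bar h}\big)+O(e^{-s_e}).\tag{3.4}$$

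The error estimate holds with all derivatives, on compact sets where the $\alpha$'s do not vanish.

At a vertex $v$, the three elements $g_h$ are $g_v$, $\theta^{-1}g_v\theta$ and $\theta^{-2}g_v\theta^2$. Each one-form $\alpha_h^2d\zeta_h$ is the lower left entry of $g_h^{-1}dg_h$, so it is left invariant in $g_v$. At the identity, in the Bruhat coordinates of $g_v$, the three forms are $du$, $-du'$ and $du+ds-du'$. Their product is therefore the Haar measure $dg_v$.

Now consider the map that takes elements $g_v$ near the identity, together with shears in a window, to the Bruhat coordinates of all edges. Without the error in (3.4), it is an embedding: the $\zeta$'s determine the $g_v$, and then the middle coordinates determine the shears. It pulls the Haar measure of the edges back to

$$\prod_vdg_v\prod_ee^{s_e}ds_e.\tag{3.5}$$

For large $\lambda$, the true map is thus also an embedding, its inverse has bounded derivatives, and (3.5) holds up to a factor $1+O(e^{-\lambda})$.

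## 4 Entropy with fixed matter

In this section every circle, including every matter leg, belongs to $R$ or to $\bar R$. The vector $\phi$ then adds the same amount to the entropy and to every $S_{\rm gen}(\gamma)$, so we omit it.

### 4.1 The interface

Consider the edges of $\Lambda$ with an $R$ face on one side and an $\bar R$ face on the other. Zero or two of them meet at each vertex, so they form disjoint simple cycles. These define a cut $\gamma_R$, which we call the *interface*. Let $r(R)\ge\lambda$ be the sum of $r_e$ over its edges.

The side $\Sigma_R$ retracts onto the edges that border an $R$ face. Erasing bivalent vertices gives a graph $\Lambda_R$. Its components are trivalent, apart from circles that correspond to annuli. An edge of $\Lambda_R$ is a concatenation of edges of $\Lambda$, with transport

$$a_{s_1}n_1^\pm a_{s_2}\cdots n_1^\pm a_{s_j}=e^{(s_1+\dots+s_j)/2}\big[\mathrm{diag}(1,0)+O(e^{-\lambda})\big],\tag{4.1}$$

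followed by $w$. By Sec. 3.3, a gauge transformation $g_v=1+O(e^{-\lambda})$ restores the form (2.1). The new shear is $s_1+\dots+s_j+O(e^{-\lambda})$, and the feet on the $R$ faces move by $O(e^{-\lambda})$.

We take $z$ to consist of these shears, with one omitted on each cut face, and of the positions of the marked points. Annuli contribute nothing to $z$. On a side that is not an annulus, the reference frame on $\gamma_j$ is a chosen foot. We reverse frames by $w$ where necessary, so that both sides use the same orientation of $\gamma_j$.

The transport between the two reference feet is $a_{t_j}$. It is also a product (4.1), multiplied by $n_1^++O(e^{-\lambda})$ on the left and by $n_1^-+O(e^{-\lambda})$ on the right. Comparing upper left entries shows that $t_j$ is the sum of the intervening shears, up to $O(e^{-\lambda})$. If one side is an annulus, (2.2) shows instead that $t_j$ is $\pm\tau_i$ plus a signed sum of shears, with the same error.

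It follows that $(z,\ell,t,\bar z)$ is a linear function of $(s,\tau)$, up to an error that is $O(e^{-\lambda})$ with all derivatives. The linear part trades the edge lengths of each cycle for its total length and the relative positions of its vertices, so it has unit Jacobian. The exact Jacobian is constant by Sec. 2.2, so it too equals one. In the new coordinates, $\psi$ is therefore supported in a window and has bounded derivatives.

### 4.2 Counting immersions of one side

Let $\Omega_R$ be the set of immersions of $\Sigma_R$ with moduli in the window. Its measure $d\iota$ is counting measure times Lebesgue measure in the marked points. Each $\iota$ has moduli $z(\iota)$ and reference frames $y(\iota)\in\mathcal P^k$. Put

$$W_R^2=|Y|^{-\chi(\Sigma_R)}\,e^{|\ell|/2}\prod_{i\in R}\Big(2\sinh\frac{L_i}2\Big)^{-1}.$$

Fix closed geodesics $c=(c_1,\dots,c_k)$ with lengths in the window, parameterized by arc length $u\in\mathbb R^k$. We claim that for $F$ supported in a box of bounded size, with $z$ in the window,

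$$\int_{\Omega_R}d\iota\;W_R^2\sum_{u:\ c(u)=y(\iota)}F(u,z(\iota))=\int du\,dz\;F+\varepsilon\,\|F\|_{C^1},\tag{4.2}$$

uniformly in $c$.

For an annulus, an immersion is just a point of $\mathcal P$, and the claim is immediate. The marked points are spectators. It remains to treat the trivalent components.

**The equations.** Call the edges and vertices on cut faces the *rim*, and call the others *inner*. Each rim vertex has exactly one inner half-edge. By (2.2), the rim equations are solved by choosing the position $u_v$ along $c$ of the foot of each rim vertex. The rim shears are the differences of these positions, and the inner half-edge at $v$ has frame

$$c(u_v)\,n^+_{-b}\,\theta=c(u_v)\big(n_1^-+O(e^{-\lambda})\big).$$

At each inner vertex we choose a frame $x_v\in Y$. An immersion is then a choice of $q=(x_v,u_v)$ and of inner shears such that (2.1) holds on the inner edges.

**Smearing the vertices.** The group with one factor $G$ for each inner vertex and one factor $\mathbb R$ for each rim vertex acts on $q$, preserving its measure. Let $\omega$ be a fixed bump function of integral one near the identity of this group. For each solution $q$, insert $1=\int dg\,\omega(g)$ and put $q=q^0g$. We may then count the solutions $(g,s)$ at fixed $q^0$, with weight $\omega F$, and integrate over $q^0$.

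Use $x^0_h=c(u_v^0)n_1^-$ as the reference frame at a rim vertex. A displacement $u$ of that vertex gives $g_h=n^-_{-1}a_un^-_1+O(e^{-\lambda})$. To leading order $\alpha_h^2=e^u$ and $\zeta_h=e^{-u}-1$, so that $|\alpha_h^2d\zeta_h|=du$. The embedding of Sec. 3.3 and the measure (3.5) therefore apply to the inner edges, with $du_v$ in place of $dg_v$ on the rim.

**The count.** Lift the reference frames to $G$. Solutions at fixed $q^0$ correspond bijectively to choices of one $\beta\in\Gamma$ per inner edge for which the elements $(x^0_h)^{-1}\beta x^0_{\bar h}w$ lie in the image of the embedding. As a function on that image, $\omega F$ has $C^1$ norm $O(\|F\|_{C^1})$.

Apply (3.3) to one edge at a time, use (3.5), and integrate over $q^0$. If there are $N_V$ inner vertices and $N_E$ inner edges, the resulting density is

$$|Y|^{N_V-N_E}\prod_{\rm rim}du_v\prod_{\rm inner}e^{s_e}ds_e,$$

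and the error is $\varepsilon\|F\|_{C^1}$ times the size of this density. The rim has as many edges as vertices, so $N_V-N_E=\chi(\Sigma_R)$. Also $2\sum_{\rm inner}s_e=\sum_{i\in R}L_i-|\ell|$. The density is thus $(1+\varepsilon)W_R^{-2}\,du\,dz$, which proves (4.2).

### 4.3 Reconstruction from the boundary

An immersion of $\Sigma$ is a pair of immersions of the two sides that agree along the cut. Hence, exactly,

$$V\psi=(P_R\otimes P_{\bar R})\,\Phi,\qquad\Phi(\iota,\bar\iota)=W_RW_{\bar R}\,\Phi_0(y,z;\bar y,\bar z),\tag{4.3}$$

$$\Phi_0(y,z;\bar y,\bar z)=e^{-|\ell|/2}\sum_{t:\ ya_t=\bar y}\psi(z,\ell,t,\bar z).\tag{4.4}$$

Here $P_R:L^2(\Omega_R)\to\mathcal K^{\otimes R}$ sums over immersions with the same boundary data on $R$. We now show that $P_R$ is bounded, and that it is an isometry outside a set of negligible weight. It is the identity on annuli, so we again consider trivalent components.

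Lift one frame at each vertex of $\Lambda_R$ to a fixed bounded fundamental domain of $\Gamma$. Then (2.1) becomes $x_ha_{s_e}w=\beta_hx_{\bar h}$, with $\beta_h=\beta_{\bar h}^{-1}\in\Gamma$. The labels $\beta_h$ determine the holonomy, and hence the shears. They also determine the frames, because the holonomy group has trivial centralizer.

Suppose that $\iota$ and $\iota'$ have the same boundary data. By (2.2), for every $h$ in an $R$ face,

$$y_ha_{d_h}=\mu_hy_h',\qquad\mu_h\in\Gamma,\qquad d_{\bar h^+}=d_h+s'_e-s_e,$$

with $d_h=\tau_i-\tau_i'$ at the chosen foot. The $d_h$ are bounded, so the $\mu_h$ lie in a fixed finite set $B\subset\Gamma$. Comparing consecutive feet gives

$$\beta_h'=\mu_h^{-1}\beta_h\,\mu_{\bar h^+}.\tag{4.5}$$

Every edge borders an $R$ face, so there are boundedly many possibilities for $\beta'$. For each of them, $\tau'$ is determined modulo primitive lengths, which are bounded below. The fibers of the boundary map therefore have bounded size, and $\|P_R\|\le C$.

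On an inner edge, (4.5) applies to both $h$ and $\bar h$. Eliminating $\beta'_h$, we find

$$\beta_h^{-1}\big(\mu_{h^+}\mu_h^{-1}\big)\beta_h=\mu_{\bar h}\,\mu_{\bar h^+}^{-1}.\tag{4.6}$$

Call $\iota$ *exceptional* if the label of some inner edge conjugates a nontrivial element of $BB^{-1}$ into $BB^{-1}$. If $\iota$ is not exceptional, (4.6) forces $\mu_{h^+}=\mu_h$ for every inner half-edge. All the $\mu_h$ at a vertex then have a common value $\mu_v$, and (4.5) says that $\beta'$ is a gauge transform of $\beta$. Thus $s'=s$ and $x_v=\mu_vx_v'$. Both frames lie in the fundamental domain, so $\mu_v=1$. It follows that $d_h=0$ and $\iota'=\iota$. Hence $P_R$ is an isometry on functions supported on non-exceptional immersions.

Exceptional immersions are rare. The elements that conjugate one nontrivial element of $\Gamma$ to another form a coset of a hyperbolic cyclic group. An exceptional edge thus has $O(\lambda)$ possible labels, in place of the general bound $O(e^{s_e})$. The exceptional set therefore has measure $O(\lambda e^{-\lambda}e^{r(R)})$ with respect to $W_R^2d\iota$. For each $\iota$, (4.2) applied to $\bar R$ gives

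$$\int d\bar\iota\;W_{\bar R}^2\,|\Phi_0|^2=O(e^{-r(R)}).$$

So the part of $\Phi$ in which either side is exceptional has norm $\varepsilon$.

Schmidt coefficients, viewed as a sequence in $\ell^2$, are a 1-Lipschitz function of the vector. We conclude that those of $V\psi$ and $\Phi$ differ by $\varepsilon$.

### 4.4 The entropy along the interface

**The continuum kernel.** We next compare $\Phi$ with the kernel $\Phi_0$ taken with respect to the measure $dy\,dz$. Divide the range of $(y,z)$ into boxes of side comparable to $e^{-\delta'\lambda}$. Apply (4.2) to upper and lower approximations of their indicator functions, smoothed on the scale $e^{-2\delta'\lambda}$. For small enough $\delta'$, each box has the same measure under $W_R^2d\iota$ and under $dy\,dz$, up to a factor $1+\varepsilon$.

The kernel $\Phi_0$ and its first derivatives are $O(e^{-r(R)/2})$. By (3.2), the pairs of boxes that meet its support have total measure $O(e^{r(R)})$. Replacing it by a constant on each pair of boxes thus changes both $\Phi$ and $\Phi_0$ by $\varepsilon$ in norm. The two resulting matrices differ only by diagonal factors $1+\varepsilon$. Therefore *the Schmidt coefficients of $V\psi$ and $\Phi_0$ differ by $\varepsilon$ in $\ell^2$.*

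By (4.2), the row and column integrals of $|\Phi_0|$ against the weighted counting measures are $O(e^{-r(R)/2})$. The Schur test and the bounds on $P_R,P_{\bar R}$ then give

$$\|\rho_R\|\le Ce^{-r(R)}.\tag{4.7}$$

**The spectrum.** The operator $\Phi_0$ is block diagonal in $c$, and each block is a convolution along $c$. Fourier series give

$$\Phi_0\cong\bigoplus_c\ \bigoplus_{\nu_j\in2\pi\mathbb Z/\ell_0(c_j)}e^{-|\ell|/2}\,\hat\psi(\ell,\nu).\tag{4.8}$$

By Sec. 4.1, the trace norm of $\hat\psi(\ell,\nu)$ decays faster than any power of $\nu$, uniformly in $\lambda$. The same holds for its first derivatives, up to a factor $\lambda$. With (3.2), this gives

$$\|\Phi_0\|_1\le Ce^{r(R)/2}.\tag{4.9}$$

Blocks with a non-primitive $c_j$ make up an exponentially small fraction of (3.2), so they contribute $\varepsilon$ to the norm and to the entropy. For primitive $c$, the frequencies in (4.8) are exactly those of Sec. 2.3. Such a block contributes

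$$e^{-|\ell|}\sum_Jp_\xi\big[\,|\ell|-\ln p_\xi+S(\rho_\xi)\big]$$

to the entropy. The function $x^2\ln x^2$ of a singular value is Lipschitz on bounded intervals. The sum over $J$ is therefore Lipschitz in $\ell$, with a constant polynomial in $\lambda$. Partial summation in (3.2) now replaces $\sum_ce^{-|\ell|}$ by $\int\prod_jd\ell_j/\ell_j$, with error $\varepsilon$. Since $\ln4\sinh^2(\ell_j/2)=\ell_j+\varepsilon$, we obtain

$$\|\Phi_0\|_2=1+\varepsilon,\qquad S(\Phi_0\Phi_0^\dagger)=S_{\rm gen}(\gamma_R)+\varepsilon,\qquad S_{\rm gen}(\gamma_R)=r(R)+O(1).\tag{4.10}$$

The last statement follows from the same decay in $\nu$. The area term has appeared as the logarithm of the number of microstates that can run through the cut.

**Continuity of the entropy.** The Hilbert spaces are infinite dimensional, so transferring (4.10) to $V\psi$ takes one more step. Let $S_\eta(\rho)=-\operatorname{tr}\rho\ln(\rho+\eta)$. This is Lipschitz in the $\ell^1$ distance between spectra, with constant $C+|\ln\eta|$. Since $\ln(1+x)\le\sqrt x$,

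$$0\le S(\rho)-S_\eta(\rho)\le\sqrt\eta\;\operatorname{tr}\sqrt\rho.\tag{4.11}$$

The vector $V\psi$ is a sum of at most $e^{C\lambda}$ terms, one for each set of edge labels. Each term is a smooth kernel in the marked points with bounded trace norm. Thus $\operatorname{tr}\sqrt{\rho_R}\le e^{C\lambda}$. Apply (4.11) to both states, with $\eta=e^{-C'\lambda}$ and $C'$ large. This gives

$$S(\rho_R)=S_{\rm gen}(\gamma_R)+\varepsilon.\tag{4.12}$$

### 4.5 Minimization over cuts

It remains to show that $\gamma_R$ minimizes $S_{\rm gen}$. The differential entropy can be negative, so we need a bound that is uniform over all cuts.

**The area.** Represent $\gamma\sim R$ by closed paths in $\Lambda$ without backtracking, and let $n_e$ be the number of passages through $e$. Each holonomy is a product of matrices $a_{s_e}n_1^\pm$ with non-negative entries. Dropping the factors $n_1^\pm$ can only lower its trace, while submultiplicativity of the norm bounds the trace from above. Hence

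$$\sum_en_es_e\le|\ell|\le\sum_en_e(s_e+C).\tag{4.13}$$

Since $\gamma$ is homologous to $R$, the number $n_e$ is odd precisely on the interface. If $n_e$ is one on the interface and zero elsewhere, then $\gamma=\gamma_R$. Every other cut makes $N\ge2$ additional passages.

**The differential entropy.** In the frame $x_h$, the two boundary geodesics beside an edge have endpoints $\{b_h,\infty\}$ and $\{0,-e^{s_e}/b_{\bar h}\}$. Their common perpendicular has length $O(e^{-\lambda/2})$. In the double of the surface, these perpendiculars close up into a pants decomposition by very short geodesics. By the collar lemma [19], there are no other very short simple closed geodesics.

A mapping class that sends a point of the window into the window must therefore act as an automorphism of $\Lambda$, up to boundary twists. Such automorphisms form a finite group, and a boundary twist shifts $\tau_i$ by $L_i$, which is larger than the window. In particular, no nontrivial product of Dehn twists about $\gamma$ has this property.

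At fixed $(z,\ell,\bar z)$, the support of $\psi$ thus injects into the torus $\prod_j\mathbb R/\ell_j\mathbb Z$. Parseval's identity gives $\int d\xi\,p_\xi=1$, and the Cauchy–Schwarz inequality gives

$$p_\xi\le\Big(\prod_j\ell_j\Big)\int dz\,dt\,d\bar z\;|\psi|^2.$$

The integrand is bounded, and the $L_i$ and $\tau_i$ have bounded ranges. In the remaining variables, the support maps with bounded multiplicity into a bundle of twist tori over the moduli spaces of the components of $\Sigma\setminus\gamma$. The Weil–Petersson volumes of these moduli spaces are polynomials in the boundary lengths [20]. By (4.13), it follows that $p_\xi\le C(N\lambda)^C$.

Since $S(\rho_\xi)\ge0$, we conclude that for large $\lambda$ and every $\gamma\ne\gamma_R$,

$$S_{\rm gen}(\gamma)\ge r(R)+N(\lambda-C)-C\ln(N\lambda)\ge S_{\rm gen}(\gamma_R)+\lambda.\tag{4.14}$$

**The final result.** For every cocompact torsion free $\Gamma$, every state (2.3), and every nonempty proper set $R$ of circles, we have $\|V\psi\|=1+O(e^{-\delta\lambda})$ and

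$$\boxed{\;S(\rho_R)=\min_{\gamma\sim R}S_{\rm gen}(\gamma)+O(e^{-\delta\lambda}).\;}\tag{4.15}$$

## 5 Entropy with random matter

Now divide the circles into $R$, $\bar R$ and a set $\mathfrak l$ of $m\ge1$ matter legs. As in [1], we contract each matter leg of $\Psi=V\psi/\|V\psi\|$ with an independent standard complex Gaussian vector. Call the result $\Psi_T$, its reduced state on $R$ $\rho_T$, and put $\mathcal N=\operatorname{tr}\rho_T$ and $\bar\rho_R=\rho_T/\mathcal N$. For $I\subset\mathfrak l$, let $\rho_{RI}$ be the reduced state of $\Psi$ on $R\cup I$.

### 5.1 Averaging over the matter legs

Fix $I_*\subset\mathfrak l$ and any $\eta\ge\sum_{I\ne I_*}\|\rho_{RI}\|$. We claim that

$$S_\eta(\rho_{RI_*})\le\mathbb E\big[\mathcal N\,S(\bar\rho_R)\big]\le S(\rho_{RI_*}).\tag{5.1}$$

This step uses standard tools. Related bounds for a dominant cut in finite dimensions appear in [7], and our use of the operator logarithm is in the spirit of the convex split lemma [21].

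For the upper bound, first contract the legs outside $I_*$. The mean of the resulting state on $R\cup I_*$ is $\rho_{RI_*}$, so concavity bounds its weighted average entropy. By purity, this entropy is also that of $\bar R$. Contracting the legs in $I_*$ and using concavity on $\bar R$ completes the argument.

For the lower bound, note that $U:\Xi\mapsto(T\mapsto\Xi_T)$ is an isometry into the square integrable functions of $T$. Wick's theorem gives

$$\mathbb E\,\langle\Xi_T|\rho_T|\Xi_T\rangle=\sum_{I\subset\mathfrak l}\langle\Xi|\rho_{RI}|\Xi\rangle.$$

Thus $U^\dagger\rho_TU\le\rho_{RI_*}+\eta$. Operator concavity and monotonicity of the logarithm give $U^\dagger(\ln\rho_T)U\le\ln(\rho_{RI_*}+\eta)$. Its expectation value in $\Psi$ says that $-\mathbb E\operatorname{tr}\rho_T\ln\rho_T\ge S_\eta(\rho_{RI_*})$. Finally,

$$\mathcal NS(\bar\rho_R)=-\operatorname{tr}\rho_T\ln\rho_T+\mathcal N\ln\mathcal N,$$

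and $\mathbb E[\mathcal N\ln\mathcal N]\ge0$ because $\mathbb E\mathcal N=1$. This proves (5.1).

### 5.2 Measure concentration

We now remove the weight $\mathcal N$. Wick's theorem and (4.7), applied to sets of matter legs, give

$$\operatorname{Var}\mathcal N=\sum_{I\ne\emptyset}\operatorname{tr}\rho_I^2\le Ce^{-\lambda}.$$

The semiclassical condition assumed in [1] therefore holds automatically.

We also need a second moment of the entropy. Monotonicity of the Rényi entropies gives $e^{S(\bar\rho_R)/2}\le\|\Psi_T\|_1\,\mathcal N^{-1/2}$. Contracting the Schmidt decomposition of $\Psi$ term by term shows that $\mathbb E\|\Psi_T\|_1\le\operatorname{tr}\sqrt{\rho_R}\le e^{C\lambda}$.

Each contraction multiplies the squared norm by a convex combination of variables $|g|^2$, where $g$ is a standard complex Gaussian. Since $\mathbb E|g|^{-1}=\sqrt\pi$, convexity gives $\mathbb E\mathcal N^{-1/2}\le\pi^{m/2}$. By the Cauchy–Schwarz inequality, $\mathbb Ee^{S/4}\le e^{C\lambda}$, and hence $\mathbb ES^2\le C\lambda^2$. Therefore

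$$\big|\mathbb E[\mathcal NS]-\mathbb E[S]\big|\le\sqrt{\operatorname{Var}\mathcal N\;\mathbb ES^2}=\varepsilon.\tag{5.2}$$

### 5.3 The average entropy

The cuts $\gamma\sim R$ that place the matter legs $I$ on the side of $R$ are exactly the cuts of Sec. 4 for $R\cup I$. Let $S_*$ be the minimum of $S_{\rm gen}$ over all cuts, attained with $I=I_*$. Let $\Delta\ge0$ be the gap to the next cut. To measure how far $\phi$ is from having flat spectra, define

$$D=\max_I\big[S_{1/2}(\phi_{RI})-S_\infty(\phi_{RI})\big],$$

where $S_\alpha$ is the Rényi entropy. For example, $D=0$ for any collection of Bell pairs.

By (4.7) and (4.10), we may take $\eta=Ce^{D-\Delta-S_*}$ in (5.1), and $|\ln\eta|=O(\lambda)$. By Sec. 4.4, both $S$ and $S_\eta$ of $\rho_{RI_*}$ can be evaluated on $\Phi_0\otimes\phi$ with error $\varepsilon$. By (4.9), that vector has trace norm at most $Ce^{(S_*+D)/2}$. So (4.11) shows that the two ends of (5.1) differ by at most $Ce^{D-\Delta/2}+\varepsilon$.

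**The final result.** Combining this with (4.15) and (5.2),

$$\boxed{\;\Big|\,\mathbb E[S(\bar\rho_R)]-\min_{\gamma\sim R}S_{\rm gen}(\gamma)\Big|\le C\big(e^{D-\Delta/2}+e^{-\delta\lambda}\big).\;}\tag{5.3}$$

For bounded $D$, the error stays bounded even at a phase transition, where $\Delta=0$. Some dependence on the spectra of $\phi$ is unavoidable, since the QES formula fails at leading order for incompressible bulk states [22].

## 6 Boundary anchored cuts

We now check that the same boundary condition reproduces (1.1). In this section $G$ is any connected semisimple linear Lie group, and the matter legs are multiples of the regular representation.

In the double bowtie presentation of [1], a state of the disk is a function $\psi(g_R,g_{\bar R},g_1,\dots,g_m)$, which we take to be invariant under simultaneous left multiplication. Assume that it is smooth, compactly supported modulo $G$, and valued in finite dimensional multiplicity spaces.

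The group $G$ has cocompact lattices [23], and they are residually finite. We may therefore choose $\Gamma$ so that, for every $x\in Y$, the map $g\mapsto xg$ is injective on the compact set of relative positions $g_i^{-1}g_j$. Summing over reductions to $\Gamma$ gives

$$V\psi=|Y|^{-1/2}\sum_{\beta\in\Gamma^m}\psi(g_R,g_{\bar R},\beta_1g_1,\dots,\beta_mg_m)\ \in\ L^2\big(\Gamma\backslash(G\times G)\big)\otimes L^2(Y)^{\otimes m}.$$

The first factor consists of kernels of operators on $L^2(G)$ that commute with $\Gamma$. These operators have a trace $\operatorname{Tr}_\Gamma$, the integral of the diagonal of the kernel over a fundamental domain. On operators that commute with all of $G$, it equals $|Y|$ times the Plancherel trace [24], which is the renormalized trace of [1].

For $I\subset\mathfrak l$, use the variables $g_R^{-1}g_l$ for $l\in I$ and $g_{\bar R}^{-1}g_l$ for $l\notin I$. Then $\psi$ is a convolution kernel in $g_R^{-1}g_{\bar R}$. This is the presentation that defines the state $\rho_R[\gamma]$ of [1] for the corresponding cut. By our choice of $\Gamma$, the sums over $\beta$ act as $\Gamma$-equivariant isometries on the two sides. Hence $\rho_{RI}$ is equivalent to $\rho_R[\gamma]/|Y|$, and all its Rényi entropies are those of [1] plus $\ln|Y|$.

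Contracting the matter legs preserves $\Gamma$ invariance. Every draw thus has a well-defined entropy, whereas in [1] a typical draw lies outside the algebra on which the trace is defined. The proofs of (4.11) and (5.1) apply unchanged to $\operatorname{Tr}_\Gamma$. For the minimal cut $\gamma_*$ they give

$$0\le S(\rho_R[\gamma_*])+\ln|Y|-\mathbb E\big[\mathcal NS(\bar\rho_R)\big]\le\Big(\sum_{\gamma\ne\gamma_*}e^{S_{1/2}(\rho_R[\gamma_*])-S_\infty(\rho_R[\gamma])}\Big)^{1/2}.\tag{6.1}$$

This is (1.1) for the average weighted by the norm, with an explicit error and with the additive constant fixed by the boundary condition.

## 7 Examples

### 7.1 Three boundaries

Let $\Sigma$ be a pair of pants and $R$ its first circle. If $\Lambda$ is a theta graph, the interface is the horizon of $R$. If $\Lambda$ is a dumbbell whose outer face is $R$, the interface is the union of the other two horizons. In both cases

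$$S(\rho_R)=\min(L_1,\,L_2+L_3)+O(1).$$

The second cut is homologous to $R$ but not homotopic to it. Homology therefore controls the minimization, even without matter.

### 7.2 Two matter legs

Let $\Lambda$ be a tetrahedron, with faces $R=\{1\}$, $\mathfrak l=\{2,3\}$ and $\bar R=\{4\}$. Give length $3\lambda$ to the edge between faces 1 and 2 and to the edge between faces 3 and 4. Give length $\lambda$ to the others. The interfaces for $I=\emptyset,\{2\},\{3\},\{2,3\}$ have lengths $5\lambda,4\lambda,8\lambda,5\lambda$. If $\phi$ is a Bell state of entropy $x$ between circles 1 and 3, then (5.3) gives the Page curve

$$\mathbb E[S]=\min(4\lambda+x,\ 5\lambda)+O(1).$$

Now set $x=0$ and act on $\psi$ with a high power of a pseudo-Anosov mapping class. The boundary state does not change. By (4.14), however, $S_{\rm gen}$ diverges for any fixed cut with a component that is not parallel to the boundary. The remaining cuts have length at least $5\lambda-O(1)$. Any fixed finite list of cuts, such as one cut for each partition of the matter legs, therefore eventually overestimates the entropy by $\lambda-O(1)$ or more. When the matter carries flux, the minimization must include infinitely many homotopy classes.

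## 8 Summary and discussion

We factorized the Hilbert space of a topological tensor network by summing over immersions into a fixed hyperbolic surface. For the states (2.3), the entropy of the resulting boundary state is the minimal generalized entropy over all homologous multicurves, with an exponentially small error (4.15). Random matter adds the choice of a side for each matter leg, with the error (5.3). On the disk, the same boundary condition yields (1.1) in the form (6.1).

The authors of [1] ask whether the Gaussian average is needed for non-compact gauge groups. For the minimization over homologous curves it is not, since mixing of the geodesic flow does the work. We used the average only to contract the matter legs.

There are two limitations. First, (4.15) and (5.3) concern closed cuts and smooth wave packets with long edges. In this regime the result cannot distinguish $\ln4\sinh^2(\ell/2)$ from $\ell$. Second, the coefficient of the length is one. The spectrum conjectured in [1] for a time symmetric cut is

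$$\ln\Big[32\,\sinh^2\frac\ell2\;\sinh^2\frac{\ell}{2b^2}\Big],\qquad b^2=4G_N.$$

Up to a constant, our area operator is the part of this expression that is independent of $b$. Obtaining the other factor by the present method would require an analog of $\Gamma$ for the modular double, which we have not constructed.

## A Counting lattice points

We derive (3.3) by the mixing argument of Margulis and of Eskin and McMullen [25]. The geodesic flow on $Y$ is exponentially mixing [26]: there are $\delta_0>0$ and $j$ such that, for $t\ge0$,

$$\int_YF_1(y)F_2(ya_t)\,dy=\frac1{|Y|}\int F_1\int F_2+O\big(e^{-\delta_0t}\|F_1\|_{C^j}\|F_2\|_{C^j}\big).$$

Let $\omega$ be a bump function on $G$ of width $\kappa$ and integral one, and put $\omega_x(y)=\sum_\beta\omega(x^{-1}\beta y)$. Unfolding gives

$$\int dg\,dg'\,\omega(g)\omega(g')\sum_\beta F(g^{-1}x^{-1}\beta x'g')=\int_Gdh\,F(h)\int_Y\omega_x(y)\,\omega_{x'}(yh)\,dy.$$

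By (3.4), the elements $g$ and $g'$ move the Bruhat coordinates by $O(\kappa)$. There are $O(e^r)$ contributing terms, so the left side differs from the sum in (3.3) by $O(\kappa e^r\|F\|_{C^1})$.

On the right side, write $h=n^-_ua_sn^+_{u'}$ and absorb the bounded factors $n^\pm$ into $\omega_x$ and $\omega_{x'}$. Mixing shows that the inner integral is $|Y|^{-1}+O(e^{-\delta_0r}\kappa^{-C})$. This is uniform in $x$ and $x'$ because $Y$ is compact. Choosing $\kappa=e^{-\delta r}$ with $\delta$ small proves (3.3).
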